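\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Torsion over abelian extensions of totally real fields]{Torsion of Rational Elliptic Curves over Maximal Abelian Extensions of Totally Real Fields}
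\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chou determined the $35$ groups that occur as $E(\Q^{ab})_{\tors}$ for an elliptic curve $E/\Q$. We solve the same problem over all totally real fields at once. As $K$ ranges over the totally real fields of all degrees, and $E$ over the elliptic curves over $K$ with rational $j$-invariant, exactly $75$ groups occur as $E(K^{ab})_{\tors}$. The largest has order $784$. For $E/\Q$ and any number field $K$ of degree $d$ with $r_1\geq 1$ real places, we prove that $\#E(K^{ab})_{\tors}\ll_\varepsilon (d/r_1)^{2+\varepsilon}$, and that the exponent $2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction and Notation}

An elliptic curve $E$ over a number field $K$ has finitely many $K$-rational torsion points, and Merel \cite{merel} bounded their number in terms of $[K:\Q]$. Complete lists of the possible groups are known in small degrees, beginning with Mazur's theorem \cite{mazur} for $K=\Q$. More can be said when $E$ is defined over $\Q$: see \cite{najman} for lists, and \cite{clarkpollack,bourdongenao} for bounds polynomial in the degree.

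For some infinite extensions $L/\Q$, the groups $E(L)_{\tors}$ with $E/\Q$ still form a finite list. Fujita \cite{fujita} found it for the compositum of all quadratic fields, and Daniels, Lozano-Robledo, Najman and Sutherland \cite{dlns} for the compositum of all cubic fields. Write $K^{ab}$ for the maximal abelian extension of a field $K$. Each group $E(\Q^{ab})_{\tors}$ is finite by a theorem of Ribet \cite{ribet}, and Chou found the list in this case.

\begin{theorem}[Chou \cite{chou}, Theorem 1.2]\label{thm:chou}
The groups $E(\Q^{ab})_{\tors}$ with $E/\Q$ are the $35$ groups $\Z/m\Z\times\Z/mn\Z$ with
\[
\begin{array}{ll}
m=1, & n=1,3,5,7,9,11,13,15,17,19,21,25,27,37,43,67,163,\\
m=2, & n=1,\dots,9,\\
m=3, & n=1,3,\\
m=4, & n=1,2,3,4,\\
m=5,6,8, & n=1.
\end{array}
\]
\end{theorem}

Later classifications concern subfields of $\Q^{ab}$ \cite{cdkn,avci} or $\Z_p$-extensions of quadratic fields \cite{xuyuan}. For the whole of $K^{ab}$ with $K\neq\Q$ we know of no classification. Bounds for the prime levels of abelian division fields over a fixed number field are studied in \cite{allengenao,kim}. For curves without complex multiplication (CM), a bound depending on $[K:\Q]$ follows from a uniform open image theorem. \c{T}urca\c{s} \cite{turcas} deduces such a theorem from the Bombieri--Lang conjecture, and reports an announced proof of that conjecture. We use none of these results.

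We show that the list stays finite when $\Q$ is replaced by all totally real fields simultaneously, with no restriction on the degree, and we determine it.

\begin{theorem}\label{thm:main}
Let $K$ be a totally real algebraic extension of $\Q$, of finite or infinite degree, and let $E/K$ be an elliptic curve with $j(E)\in\Q$. Then $E(K^{ab})_{\tors}$ is isomorphic to one of the $75$ groups $\Z/m\Z\times\Z/mn\Z$ with
\[
\begin{array}{ll}
m=1, & n=1,3,5,7,9,11,13,15,17,19,21,25,27,37,43,67,163,\\
m=2, & n=1,\dots,10,12,13,16,18,20,25,36,\\
m=3, & n=1,3,5,11,\\
m=4, & n=1,\dots,10,12,13,16,18,25,\\
m=5,7, & n=1,3,\\
m=6, & n=1,2,4,\\
m=8, & n=1,2,3,4,5,7,9,\\
m=12, & n=1,2,\\
m=10,14,16,20,24,28, & n=1.
\end{array}
\]
Every one of these groups occurs with $E$ defined over $\Q$ and $K$ a totally real number field.
\end{theorem}

The second part of the next corollary extends the theorem of Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{gjlr} on abelian division fields over $\Q$.

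\begin{corollary}
For $K$ and $E$ as in Theorem \ref{thm:main} we have $\#E(K^{ab})_{\tors}\leq 784$, and this is sharp. There exist such $K$ and $E$ with $K(E[n])/K$ abelian if and only if $n\leq 8$ or $n\in\{10,12,14,16,20,24,28\}$.
\end{corollary}

Chou's own list, and his bound $163$, also hold far beyond $\Q^{ab}$. Let $\Q^{cm}\supset\Q^{ab}$ be the compositum of all CM fields.

\begin{theorem}\label{thm:cmfield}
Let $E/\Q$ be an elliptic curve.
\begin{enumerate}
\item[(a)] If $K$ is totally real and has no subfield of degree $2$ or $3$, then $E(K^{ab})_{\tors}=E(\Q^{ab})_{\tors}$.
\item[(b)] The group $E(\Q^{cm})_{\tors}$ appears in Theorem \ref{thm:chou} or is one of
\[
\Z/2\Z\times\Z/2n\Z\ \ (n=10,12,13,16,18,25),\quad \Z/6\Z\times\Z/12\Z,\quad \Z/10\Z\times\Z/10\Z.
\]
These eight groups all occur. In particular $\#E(\Q^{cm})_{\tors}\leq163$.
\end{enumerate}
\end{theorem}

For fields that are not totally real, the size of the torsion is governed by the proportion of real embeddings.

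\begin{theorem}\label{thm:real}
For every $\varepsilon>0$ there is a constant $c_\varepsilon$ with the following property. If $E/\Q$ is an elliptic curve and $K$ is a number field of degree $d$ with $r_1\geq1$ real places, then $E(K^{ab})_{\tors}$ has exponent at most $c_\varepsilon(d/r_1)^{1+\varepsilon}$ and order at most $c_\varepsilon(d/r_1)^{2+\varepsilon}$. Both bounds are false for $\varepsilon=0$.
\end{theorem}

The hypotheses cannot be dropped. By Moret-Bailly's theorem \cite{mb}, every $Y_0(N)$ has totally real points, so there is no finite list without a condition on $j(E)$. A CM curve over $\Q$ has infinite torsion over the maximal abelian extension of its CM field. We do not treat curves without CM over totally imaginary fields. A bound for these over all imaginary quadratic fields would already answer Serre's uniformity question over $\Q$.

In Sections \ref{sec:isog} and \ref{sec:two} we compute $E(K^{ab})_{\tors}$ from the isogenies of $E$, for any real field $K$. In Section \ref{sec:bound} we compare isogenies over totally real fields with those over $\Q$, and we settle the CM case. In Section \ref{sec:elim} we rule out the remaining groups by studying rational points on modular curves of mixed level. Section \ref{sec:other} contains the proofs of Theorems \ref{thm:cmfield} and \ref{thm:real}, and in Section \ref{sec:examples} we realize every group. Apart from cited theorems and tables, no machine computation is needed.

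\medskip\noindent\textbf{Notation.}
We fix $\overline\Q\subset\CC$ and write $\tau$ for complex conjugation and $G_K$ for the absolute Galois group of $K$. The field of all totally real numbers is denoted by $F$. Thus $G_F$ is topologically generated by the conjugates of $\tau$, and $\Q^{cm}=F(i)$. We put $C_n=\Z/n\Z$ and
\[
T_K=E(K^{ab})_{\tors}=\{P\in E(\overline\Q)_{\tors} : ghP=hgP\text{ for all }g,h\in G_K\}.
\]
The odd part of $T_K$ is $O$ and its $2$-primary part is $S$. The discriminant of $E$ is $\Delta$. Since $j-1728=c_6^2/\Delta$, a real curve with $j<1728$ has $\Delta<0$. Elliptic curves are labelled as in Cremona's tables \cite{cremona}.

\section{Isogenies}\label{sec:isog}

An \emph{$n$-isogeny} of $E/\Q$ is a cyclic isogeny of degree $n$ defined over $\Q$. The curve $X_0(n)$ has genus zero exactly for $n$ in
\[
\NN=\{1,\dots,10,12,13,16,18,25\}.
\]

\begin{theorem}[Mazur, Kenku and others; see \cite{lozano}, Table 4]\label{thm:isog}
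Suppose that $E/\Q$ has an $n$-isogeny with $n\notin\NN$. Then either $n=14$ and the isogeny joins CM curves with $j$-invariants $-15^3$ and $255^3$, or $n\in\{11,15,17,19,21,27,37,43,67,163\}$ and $j(E)<1728$. If $E$ has no CM, then $n\in\{11,15,17,21,37\}$. For $n=11$ and $n=37$ we have $j(E)\in\Z$, and for $n=17$ the denominator of $j(E)$ is $2$ or $2^{17}$.
\end{theorem}

For $\ell=2,5,7,13$ there is a coordinate $h$ on $X_0(\ell)$ with $j=\Phi_\ell(h)/h$, where (see \cite{maier})
\begin{equation}\label{eq:haupt}
\begin{aligned}
\Phi_2&=(h+16)^3, & \Phi_7&=(h^2+13h+49)(h^2+5h+1)^3,\\
\Phi_5&=(h^2+10h+5)^3,\quad & \Phi_{13}&=(h^2+5h+13)(h^4+7h^3+20h^2+19h+1)^3.
\end{aligned}
\end{equation}

Let $q>1$ be a prime power. A \emph{split pair of level $q$} on $E/\Q$ is a $G_\Q$-stable unordered pair of cyclic subgroups of order $q$ that together generate $E[q]$. It gives a rational point on $X_{\mathrm{split}}(q)\cong X_0^+(q^2)$. Isogenies of degree prime to $q$ carry split pairs to split pairs. The next theorem combines \cite{momose,momoseshimura,bpr,bdmtv}; see the introduction of \cite{bpr}.

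\begin{theorem}\label{thm:split}
If $E/\Q$ has no CM and has a split pair of level $q$, then $q\in\{2,3,4,5,7\}$.
\end{theorem}

Now let $K\subset\overline\Q\cap\R$ and let $E/K$ be any elliptic curve. There is an isomorphism $E(\CC)\cong\CC/L$ respecting complex conjugation, where for some $y>0$
\[
L=\Z+\Z iy\quad\text{if }\Delta>0,\qquad L=\Z(1+iy)+\Z(1-iy)\quad\text{if }\Delta<0.
\]
Let $E^+$ and $E^-$ be the images of $\Q$ and $\Q iy$. Then $E^\pm=(1\pm\tau)E(\overline\Q)_{\tors}\cong\Q/\Z$. Let $A_K^\pm$ be the largest $G_K$-stable subgroup of $E^\pm$. Complex conjugation is a standard tool for torsion over real fields (compare \cite{gjlr,bcs}), and we use it in the following form.

\begin{lemma}\label{lem:odd}
We have $2T_K\subseteq A_K^++A_K^-\subseteq T_K$, and $O$ is the direct sum of the odd parts of $A_K^+$ and $A_K^-$. Suppose that $E^+[k]\subseteq A_K^+$ and $E^-[l]\subseteq A_K^-$, and that $\Delta>0$ or $kl$ is odd. Then there is a cyclic isogeny $E/E^+[k]\to E/E^-[l]$ of degree $kl$ over $K$.
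\end{lemma}

\begin{proof}
The group $A_K^\pm$ is a union of stable cyclic groups, so $G_K$ acts on it through an abelian quotient. Hence $A_K^\pm\subseteq T_K$. On $T_K$ the element $\tau$ commutes with $G_K$, so $(1\pm\tau)T_K$ is a stable subgroup of $E^\pm$. This gives the inclusions, and the statement on $O$ follows because $2(E^+\cap E^-)=0$. The isogeny is the dual of $E\to E/E^+[k]$ followed by $E\to E/E^-[l]$. It is cyclic by the description of $L$.
\end{proof}

\section{Points of order $2^n$}\label{sec:two}

We keep $K\subset\overline\Q\cap\R$ and $E/K$ arbitrary, and we compute $S$. Note first that
\begin{equation}\label{eq:noncyclic}
S=0\quad\text{or}\quad S\supseteq E[2].
\end{equation}
Indeed, if $S[2]$ had order $2$, its generator would be $K$-rational, and $K(E[2])/K$ would have degree at most $2$.

If $\Delta>0$, put $E_0=E$. If $\Delta<0$, then $E$ has a unique real point $P$ of order $2$. When $P\notin E(K)$, the group $G_K$ acts on $E[2]$ through all of $\GL_2(\F_2)$, and so $S=0$. When $P\in E(K)$, put $E_0=E/\langle P\rangle$. Whenever $E_0$ is defined, it is a curve over $K$ with lattice $\Z+\Z iy$.

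Assume that $E_0$ is defined and that the $2$-parts of its groups $A_K^\pm$ are finite, of orders $2^{u^\pm}$. Put $u=\min(u^+,u^-)$ and $w=\max(u^+,u^-)$. If $w\geq1$, we say that $E$ is \emph{linked} over $K$ when $E_0^+[2^{u^++1}]$ and $E_0^-[2^{u^-+1}]$ have the same stabilizer in $G_K$. We shall see that both stabilizers have index $2$.

\begin{proposition}\label{prop:two}
If $w=0$, then $S\subseteq E[2]$, with equality exactly when $K(E[2])/K$ is abelian. If $w\geq1$, then one of the rows of Table \ref{table:two} applies and gives $S$.
\end{proposition}

\begin{table}[ht]
\begin{tabular}{|c|c||c|c|}\hline
 & & not linked & linked\\ \hline
$\Delta>0$ & $0=u<w$ & $C_2\times C_{2^w}$ & $C_2\times C_{2^{w+1}}$\\ \hline
$\Delta>0$ & $1\leq u\leq w$ & $C_{2^{u+1}}\times C_{2^{w+1}}$ & $C_{2^{u+1}}\times C_{2^{w+1}}$\\ \hline
$\Delta<0$ & $1\leq u=w$ & $C_{2^u}\times C_{2^{w+1}}$ & $C_{2^{u+1}}\times C_{2^{w+1}}$\\ \hline
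$\Delta<0$ & $1\leq u<w$ & $C_{2^u}\times C_{2^{w+1}}$ & $C_{2^u}\times C_{2^{w+2}}$\\ \hline
\end{tabular}
\medskip
\caption{The $2$-primary torsion over $K^{ab}$}\label{table:two}
\end{table}

\begin{proof}
Using the basis $1,iy$, identify $E[2^\infty]$ with $\Q_2^2/\Lambda$. Here $\Lambda=\Z_2^2$ if $\Delta>0$, and $\Lambda=\{(x_1,x_2)\in\Z_2^2:x_1\equiv x_2\bmod 2\}$ if $\Delta<0$. Each $g\in G_K$ acts by a matrix $\mat{a_g}{b_g}{c_g}{d_g}\in\GL_2(\Z_2)$ preserving $\Lambda$, and $\tau=\diag(1,-1)$. We have $u^+=\min_g v_2(c_g)$ and $u^-=\min_g v_2(b_g)$. Exchanging the coordinates only changes the sign of $\tau$, so we may assume $w=u^+$. Write $[g,h]=gh-hg$, and let $U\supseteq S$ be the common kernel on $E[2^\infty]$ of the matrices
\begin{equation}\label{eq:bracket}
[\tau,g]=\begin{pmatrix}0&2b_g\\-2c_g&0\end{pmatrix},\qquad g\in G_K.
\end{equation}

If $\Delta<0$, every $g$ is congruent to $\mat1001$ or $\mat0110$ modulo $2$, so $u=0$ forces $w=0$. If $w=0$, then $U=E[2]$. This is clear for $\Delta>0$. For $\Delta<0$, some $g$ has $b_g$ and $c_g$ odd, and then $[\tau,g]$ is twice an automorphism of $\Lambda$. Together with \eqref{eq:noncyclic}, this proves the first assertion.

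Let $w\geq1$. Then all $a_g$ and $d_g$ are odd, so
\[
\beta(g)=2^{-u}b_g\bmod 2,\qquad\gamma(g)=2^{-w}c_g\bmod 2
\]
are surjective homomorphisms $G_K\to\Z/2\Z$. Their kernels are the two stabilizers above, so $E$ is linked if and only if $\beta=\gamma$. Direct multiplication gives
\[
[g,h]=\tfrac12(a_g-d_g)[\tau,h]-\tfrac12(a_h-d_h)[\tau,g]+(b_gc_h-b_hc_g)\tau.
\]
Hence $S$ is the subgroup of $U$ killed by all the numbers $b_gc_h-b_hc_g$. These generate $2^{u+w}\Z_2$ if $\beta\neq\gamma$, and they lie in $2^{u+w+1}\Z_2$ if $\beta=\gamma$.

If $\Delta>0$, then $U=E^+[2^{w+1}]\oplus E^-[2^{u+1}]$. So $S=U$, unless $u=0$ and $\beta\neq\gamma$, in which case $S=U[2^w]$.

If $\Delta<0$, then $U$ consists of the classes of the vectors $(\xi/2^{w+1},\eta/2^{u+1})$ with $\xi,\eta\in\Z_2$ and $\gamma(g)\xi\equiv\beta(g)\eta\pmod 2$ for all $g$. For $\beta\neq\gamma$ this says that $\xi$ and $\eta$ are even, so $U$ has order $2^{u+w+1}$ and exponent $2^{w+1}$. For $\beta=\gamma$ it says that $\xi\equiv\eta\pmod 2$. Then $U$ has order $2^{u+w+2}$, and its exponent is $2^{w+1}$ if $u=w$ and $2^{w+2}$ if $u<w$. Since $u\geq1$, we get $S=U$ in each case.
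\end{proof}

\section{Bounding Torsion}\label{sec:bound}

In this section and the next, $K$ is totally real. Table \ref{table:list} rearranges the list of Theorem \ref{thm:main} according to the odd part.

\begin{table}[ht]
\begin{tabular}{|c|l|}\hline
$O$ & $S$\\ \hline\hline
$0$ & $0$;\ \ $C_2\times C_{2^k}$ with $1\leq k\leq5$;\ \ or $S\supseteq C_4^2$ and $\#S\leq256$\\ \hline
$C_3$ & $0$;\ \ a non-cyclic subgroup of $C_8^2$;\ \ or $C_4\times C_{16}$\\ \hline
$C_5,\ C_9,\ C_3^2$ & $0$, or a non-cyclic subgroup of $C_8^2$\\ \hline
$C_7$ & $0,\ C_2^2,\ C_4^2,\ C_8^2$\\ \hline
$C_{13},\ C_{25},\ C_5^2,\ C_7^2$ & $0,\ C_2^2,\ C_4^2$\\ \hline
the other $15$ groups of odd order & $0$\\ \hline
\end{tabular}
\medskip
\caption{The groups $O\times S$ of Theorem \ref{thm:main}}\label{table:list}
\end{table}

The next lemma is the reason why the degree of $K$ plays no role. Up to a factor $2$, a subgroup of $E^\pm$ of prime power order that is defined over $F$ is already defined over a field of degree at most $2$.

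\begin{lemma}\label{lem:descent}
Let $E/\Q$ be an elliptic curve and $p$ a prime. If $p=2$, assume $\Delta>0$. Let $B^\pm$ be the $p$-primary part of $2A_F^\pm$. Then one of the following holds.
\begin{enumerate}
\item[(i)] For both signs, $B^\pm$ is the $p$-primary part of $A_\Q^\pm$.
\item[(ii)] The groups $B^+$ and $B^-$ are non-zero, and $G_\Q$ permutes them transitively.
\end{enumerate}
If $p=2$, then $E^\pm[2]\subseteq A_F^\pm$. If moreover $G_\Q$ preserves the pair $\{E^+[2],E^-[2]\}$, then $E^\pm[2]\subseteq B^\pm$.
\end{lemma}

\begin{proof}
Use the basis $1,iy$ of the $p$-adic Tate module. For $g=\mat abcd$ in the image of $G_\Q$,
\begin{equation}\label{eq:conj}
g\tau g^{-1}=\frac1{ad-bc}\begin{pmatrix}ad+bc&-2ab\\2cd&-ad-bc\end{pmatrix}.
\end{equation}
These elements topologically generate the image of $G_F$. So $E^+[p^k]\subseteq A_F^+$ if and only if $p^k\mid 2cd$ for all $g$, and similarly for $E^-$ and $2ab$. Hence $B^+=E^+[p^s]$ and $B^-=E^-[p^r]$, where $s=\inf_g v_p(cd)$ and $r=\inf_g v_p(ab)$ may be infinite. The assertions about $p=2$ follow.

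By symmetry assume $s\geq r$. If $s=0$, then some $c$ and some $b$ are units, and (i) holds. Let $s>0$. Applying the definition of $s$ to $g$ and $g^{-1}$ gives $cd\equiv ca\equiv0\pmod{p^s}$. If $c$ is a unit, then $g$ is antidiagonal modulo $p^s$. Otherwise $a$ and $d$ are units and $g$ is upper triangular modulo $p^s$.

If no $g$ is of the first kind, then $s=\inf v_p(c)$ and $r=\inf v_p(b)$, which is (i). Suppose that $g_0$ is of the first kind. For $g$ of the second kind, $gg_0$ is of the first kind, so $g$ is diagonal modulo $p^s$. Thus $r=s$ and (ii) holds.
\end{proof}

In case (ii) we call $p$ a \emph{swapped} prime of $E$. Then $E$ has a split pair of every level $p^k\leq\#B^+$. If $E$ has no CM, Theorems \ref{thm:isog} and \ref{thm:split} show that $B^\pm$ is finite for all $p$ and zero for large $p$.

If $E/\Q$ has $\Delta<0$, its real point of order $2$ is defined over $F$ only when it is defined over $\Q$, because the other two points of order $2$ are not real. So if $S\neq0$, the curve $E_0$ of Section \ref{sec:two} is defined over $\Q$.

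\begin{proposition}\label{prop:Sbound}
Let $E/\Q$ have no CM, and suppose $S\neq0$. Let $2^r\leq2^s$ be the orders of the groups $B^\pm$ attached to $E_0$ and $p=2$. Then:
\begin{enumerate}
\item[(a)] $\#S\leq2^{r+s+4}$;
\item[(b)] if $S\cong C_2\times C_{2^k}$, then $k\leq r+s+1$;
\item[(c)] if $s\leq1$, then $8S=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $u\leq r+1$ and $w\leq s+1$, since $K\subseteq F$. Proposition \ref{prop:two} gives $\#S\leq2^{u+w+2}$, which proves (a). We may now assume $w\geq1$. If $\Delta<0$, then $G_\Q$ preserves $\{E_0^+[2],E_0^-[2]\}$, so $r\geq1$.

Suppose that $E$ is linked. Then $G_F$ stabilizes both or neither of the groups $E_0^\pm[2^{u^\pm+1}]$. So either $u\leq r$ and $w\leq s$, or $(u,w)=(r+1,s+1)$. In particular $w\leq s$ if $\Delta>0$ and $u=0$, and also if $\Delta<0$ and $u=1$.

In (b), Table \ref{table:two} now gives $k\leq s+1$ when $\Delta>0$, and $k\leq s+2\leq r+s+1$ when $\Delta<0$. In (c) we have $w\leq2$. The only entry of exponent greater than $8$ is then the linked case with $\Delta<0$ and $(u,w)=(1,2)$, and this would require $w\leq s$.
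\end{proof}

For CM curves we use the following form of the main theorem of complex multiplication \cite[Theorem 1.4]{bourdonclark}. If $E_1/\Q$ has CM by an order $\OO$ with fraction field $M$, then the image of $G_M$ in $\widehat\OO^\times=\prod_p(\OO\otimes\Z_p)^\times$ satisfies
\begin{equation}\label{eq:cm}
\OO^\times\cdot\rho_{E_1}(G_M)=\widehat\OO^\times .
\end{equation}

\begin{proposition}\label{prop:cm}
If $E/K$ has CM and $j(E)\in\Q$, then $T_K$ appears in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
The order $\OO$ has discriminant
\[
D\in\{-3,-4,-7,-8,-11,-12,-16,-19,-27,-28,-43,-67,-163\},
\]
and $E$ is a twist of a curve $E_1/\Q$. Let $\alpha\in\widehat\OO^\times$, and choose $g\in G_M$ acting on $E_1$ by an element of $\OO^\times\alpha$. The element $\sigma=g\tau g^{-1}\tau$ lies in $G_F\subseteq G_K$, and it acts on the torsion of $E$ as $\xi\alpha/\bar\alpha$ for some $\xi\in\OO^\times$. The commutator $\sigma\tau\sigma^{-1}\tau$ then acts as $(\xi\alpha/\bar\alpha)^2$ and fixes $T_K$. Therefore
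\[
\text{for every }\alpha\in\widehat\OO^\times\text{ there is }\zeta\in(\OO^\times)^2\text{ with }(\alpha^2-\zeta\bar\alpha^2)T_K=0.
\]

Let $D<-4$, so that $\zeta=1$. For odd $p$ take $\alpha_p=x+\sqrt D$, so that $\alpha_p^2-\bar\alpha_p^2=4x\sqrt D$. We can choose $x\in\{1,2\}$ with $\alpha_p$ a unit, except when $p=3$ and $D\in\{-8,-11\}$, where we take $x=3$. With the choices of $\alpha_2$ shown below, we obtain:
\[
\begin{array}{|c|c|c|c|}\hline
D&\alpha_2&T_K\text{ is killed by}&T_K\text{ embeds in}\\ \hline
-7,-28&2+\sqrt{-7}&8\sqrt{-7}&C_8\times C_{56}\\
-8&1+\sqrt{-2}&12\sqrt{-2}&C_{12}\times C_{24}\\
-11&(1+\sqrt D)/2&3\sqrt{-11}&C_3\times C_{33}\\
-12&2+\sqrt{-3}&8\sqrt{-3}&C_8\times C_{24}\\
-16&1+2i&8i&C_4\times C_{16}\\
-19,-27,-43,-67,-163&(1+\sqrt D)/2&\sqrt D&C_{|D|}\\ \hline
\end{array}
\]

Let $D=-4$, so that $\zeta=\pm1$. If $T_K[5]=0$, take $\alpha_p=1+2i$ for all $p\neq5$. Then $T_K$ is killed by $8$ or by $6$. If $T_K[5]\neq0$, take $\alpha_5=3+2i$ and $\alpha_p=1$ otherwise. The $5$-component of $\alpha^2-\zeta\bar\alpha^2$ is $24i$ or $10$. So $\zeta=-1$, and $T_K$ is killed by $10$.

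Let $D=-3$, so that $\zeta^3=1$. If $T_K[7]=0$, take $\alpha_p=2+\sqrt{-3}$ for all $p\neq7$. Up to units, $\alpha_p^2-\zeta\bar\alpha_p^2$ is $8\sqrt{-3}$, $3\sqrt{-3}$ or $5\sqrt{-3}$. If $T_K[7]\neq0$, take $\alpha_7=1+2\sqrt{-3}$ and $\alpha_p=1$ otherwise. Up to units, the $7$-component is $8\sqrt{-3}$ for $\zeta=1$, and $15\sqrt{-3}$ or $7\sqrt{-3}$ otherwise. So $\zeta\neq1$, and $T_K$ is killed by $7\sqrt{-3}$. Thus $T_K$ embeds in $C_k\times C_{3k}$ for some $k\in\{3,5,7,8\}$.

Every subgroup of these groups that satisfies \eqref{eq:noncyclic} appears in Theorem \ref{thm:main}, with two kinds of exception. The first is $C_{33}$, for $D=-11$. It does not occur: $\sqrt{-11}$ commutes with $G_K$ up to sign and carries $E^+[3]$ onto $E^-[3]$, so these groups have the same stabilizer and $T_K[3]$ is $0$ or $E[3]$. The other exceptions have $D\in\{-7,-28\}$ and $S$ not of the form $E[2^k]$. Here $\sqrt{-7}$ carries $E_0^+[2^k]$ onto $E_0^-[2^k]$ for every $k$. So $u=w$, and $E$ is linked if $w\geq1$. By Proposition \ref{prop:two}, these exceptions do not occur either.
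\end{proof}

\section{Eliminating Possible Torsion}\label{sec:elim}

For curves without CM, we must decide when a split pair can coexist with an isogeny or a split pair at another prime. Several of the modular curves involved have been treated before, notably by Daniels and Gonz\'alez-Jim\'enez \cite{dgj}. We give a proof of all the cases we need. The first lemma is an analytic form of Mazur's formal immersion argument \cite{mazur}. That argument was adapted to the curves $X_0^+(p^r)$ by Momose \cite{momose}; see \cite{hkl} for other Atkin--Lehner quotients.

\begin{lemma}\label{lem:tate}
Let $p$ be an odd prime and $\ell$ a prime with $N=p\ell\in\{14,15,21,35,39,65,91\}$. Let $E/\Q$ have a split pair of level $p$, and suppose $j(E)\notin\Z$.
\begin{enumerate}
\item[(a)] If $E\to E'$ is an $\ell$-isogeny, the denominators of $j(E)$ and $j(E')$ are $2^p$ and $2^{p\ell}$ in some order.
\item[(b)] If $\ell$ is odd and $E$ has a split pair of level $\ell$, the denominator of $j(E)$ is $2^{p\ell}$.
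\end{enumerate}
\end{lemma}

\begin{proof}
For each of these $N$ there is a newform $f=\sum a_nq^n$ of weight $2$ on $\Gamma_0(N)$ whose abelian variety $A_f$ has finitely many rational points. For $N\leq39$ take an elliptic curve of conductor $N$ \cite{cremona}. For $N=65,91$ the newforms with irrational coefficients have $L(f,1)\neq0$ \cite{lmfdb}, and \cite{kl} applies. Let $\phi:X_0(N)\to A_f$ be the modular parametrization with $\phi(\infty)=0$.

Let $v$ be the normalized valuation at a prime dividing the denominator of $j(E)$, and embed $\overline\Q$ in $\overline\Q_v$. Let $\log:A_f(\overline\Q_v)\to\overline\Q_v$ be the logarithm attached to the invariant differential that pulls back to $f\,dq/q$, and put $\lambda=\log\circ\phi$. The logarithm is a homomorphism, so it kills $A_f(\Q)$, which contains the images of the cusps. Hence $\lambda\circ w_d=\epsilon_d\lambda$ for each Atkin--Lehner involution $w_d$, with $\epsilon_d=\pm1$. The Tate curve identifies the completion of $X_0(N)_\Z$ along $\infty$ with $\operatorname{Spf}\Z[[z]]$. By the N\'eron mapping property, $\phi$ maps it to the formal group of the N\'eron model of $A_f$, where $\log$ is given by formal integration. So, whether or not $v$ divides $N$,
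\[
\lambda(\mathbb G_m/z^\Z,\mu_N)=\sum_{n\geq1}\frac{a_n}{n}z^n\qquad\text{whenever }v(z)>0.
\]

Over $\Q_v$ the curve $E$ is a quadratic twist of a Tate curve $\mathbb G_m/q^\Z$, with $v(q)=-v(j(E))$. A cyclic subgroup $C$ of order $N$ has the form $\mu_{N/d}\langle z_C\rangle$, for a unique divisor $d=d_C$ of $N$ and a unique $z_C$ with $z_C^d=q$. Moreover $w_d(E,C)=(\mathbb G_m/z_C^\Z,\mu_N)$.

Let $\Sigma_p$ be the split pair of level $p$. Let $\Sigma_\ell$ consist of the kernel of the isogeny in case (a), and let it be the split pair in case (b). The set $\Sigma$ of sums of a member of $\Sigma_p$ and a member of $\Sigma_\ell$ is $G_\Q$-stable. So $\sum_{C\in\Sigma}\phi(E,C)\in A_f(\Q)$, and
\begin{equation}\label{eq:log}
\sum_{C\in\Sigma}\epsilon_{d_C}\sum_{n\geq1}\frac{a_n}{n}z_C^n=0.
\end{equation}

Let $\delta$ be the product of the primes $m\in\{p,\ell\}$ with $\Sigma_m\neq\{\mu_m\}$. For such an $m$, the members of $\Sigma_m$ other than $\mu_m$ are generated by one or two $m$-th roots of $q$, and by only one if $m=2$. The product of these roots lies in $\Q_v$, so $m\mid v(q)$. Thus $\nu=v(q)/\delta$ is a positive integer.

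Every $d_C$ divides $\delta$. The sum of the $z_C$ with $d_C=\delta$ is one of them multiplied by at most two factors $1+\zeta$, where $\zeta$ is a root of unity of odd prime order. Such factors are algebraic units, so the sum has valuation $\nu$. The other terms of \eqref{eq:log} with $n=1$ have valuation at least $2\nu$. The terms with $n\geq2$ have valuation at least $n\nu-v(n)$, which exceeds $\nu$ unless $v=v_2$, $n=2$ and $\nu=1$. So \eqref{eq:log} forces $v=v_2$ and $v(q)=\delta$.

In case (b) we have $\delta=p\ell$. In case (a), either the kernel is $\mu_\ell$, so that $\delta=p$ and $E'$ has parameter $q^\ell$, or $\delta=p\ell$ and the parameter of $E'$ is an $\ell$-th root of $q$.
\end{proof}

We need the $j$-maps of three genus zero curves \cite[\S\S1.2--1.4]{zywina}. A curve $E/\Q$ with $j\neq0,1728$ has a split pair of level $3$ if and only if $j=27(t+1)^3(t-3)^3/t^3$ for some $t\in\Q$. Equivalently,
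\begin{equation}\label{eq:three}
j=\kappa^3\text{ with }\kappa\in\Q,\quad\text{and}\quad(\kappa+6)^2+108\text{ is a square}.
\end{equation}
A split pair of level $p=5$ or $7$ gives $t\in\Q$ with $j=J_p(t)$, where
\begin{align*}
J_5&=\frac{(t+5)^3(t^2-5)^3(t^2+5t+10)^3}{f_5(t)^5},\\
J_7&=\frac{t(t+1)^3(t^2-5t+1)^3(t^2-5t+8)^3(t^4-5t^3+8t^2-7t+7)^3}{f_7(t)^7},
\end{align*}
with $f_5=t^2+5t+5$ and $f_7=t^3-4t^2+3t+1$.

Write $t=a/b$ in lowest terms with $b>0$, and let $F_p(a,b)$ be the homogenization of $f_p$. The numerator and denominator of $J_p$ are monic, their degrees differ by $p$, and they have no common root modulo any prime other than $p$. The integer $F_p(a,b)$ is odd. It is not divisible by $p^2$, because $f_5(t)$ and $f_7(t-1)$ are Eisenstein polynomials. Consequently,
\begin{equation}\label{eq:thue}
J_p(t)\in\Z[1/2]\ \Longrightarrow\ F_p(a,b)\in\{\pm1,\pm p\}\text{ and }J_p(t)\text{ has denominator }b^p.
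\end{equation}

\begin{lemma}\label{lem:integral}
Suppose that $E/\Q$ has no CM, has a split pair of level $p\in\{3,5,7\}$, and has $j\in\Z$. Then $(p,j)=(3,-1728)$ or $(5,-5000)$.
\end{lemma}

\begin{proof}
For $p=3$, \eqref{eq:three} gives $\kappa+6\in\{\pm6,\pm26\}$, so $j\in\{0,-1728,20^3,-32^3\}$. For $p=5$, \eqref{eq:thue} gives $t\in\{-5,\dots,0\}$, with $j=0,66^3,-32^3,1728,-96^3,-5000$. For $p=7$ it gives $t\in\{-1,\dots,3\}$, with $j=0,0,-96^3,54000,-3\cdot160^3$. All these values other than $-1728$ and $-5000$ are CM $j$-invariants.
\end{proof}

\begin{proposition}\label{prop:odd}
Let $E/\Q$ have no CM and have a split pair of odd prime level $p$. Then $E$ has no split pair of any other odd prime level. If $E$ has an $\ell$-isogeny for a prime $\ell\neq p$, then $p=3$ and $\ell\in\{2,5\}$. If $\ell=5$, then $j(E)\in\{11^3/2^3,\,-1189^3/2^{15}\}$, and $E$ has only one non-zero $G_\Q$-stable cyclic subgroup of order prime to $3$.
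\end{proposition}

\begin{proof}
By Theorem \ref{thm:split}, $p\in\{3,5,7\}$. Suppose that $E$ has an $\ell$-isogeny with $\ell\neq p$, or a split pair of odd prime level $\ell\neq p$. In the second case we may assume $\ell<p$.

If $j(E)\in\Z$, Lemma \ref{lem:integral} excludes a second split pair. It also shows that an $\ell$-isogenous curve has the same $j$-invariant as $E$, which would force CM. So $j(E)\notin\Z$, and $\ell\neq11,37$. Also $\ell\neq17$, since by \eqref{eq:three} and \eqref{eq:thue} the denominator cannot be $2$ or $2^{17}$. Thus $\ell\in\{2,3,5,7,13\}$, and Lemma \ref{lem:tate} applies unless $\ell=2$ and $p\in\{3,5\}$. We are free to replace $E$ by the $\ell$-isogenous curve.

\emph{Case $p=7$.} We may assume $b=2^\ell$ in \eqref{eq:thue}, with $\ell\in\{2,3,5,13\}$. The roots of $f_7$ are the numbers $1-2\cos(2\pi k/7)$, namely
\[
-0.2469796\ldots,\qquad1.4450418\ldots,\qquad2.8019377\ldots.
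\]
Let $\theta$ be the root nearest to $t$. The other two are more than $2/3$ away from $t$, so $|F_7(a,b)|\leq7$ gives $|a-b\theta|<16/b^2$. To two decimal places, the values of $b\theta$ are
\[
\begin{array}{llll}
b=4:&-0.99,\ 5.78,\ 11.21,\qquad&b=32:&-7.90,\ 46.24,\ 89.66,\\
b=8:&-1.98,\ 11.56,\ 22.42,&b=2^{13}:&-2023.26,\ 11837.78,\ 22953.47.
\end{array}
\]
As $a$ is odd, we must have $b=4$ and $a\in\{-1,5,11\}$, where $F_7=-1,29,-13$. Hence $\ell=2$, $t=-1/4$ and $j=(3\cdot37\cdot149\cdot2389)^3/2^{14}$. On the other hand, $(h+16)^3/h$ has denominator $2^{14}$ only for $h=\pm2^{26}$ and $h=\pm2^{-7}$. These give $|j|\leq(2^{22}+1)^3/2^{14}$, which is too small.

\emph{Case $p=5$, $\ell$ odd.} Again we may assume $b=2^\ell$. Then $F_5(a,b)=x^2-5\cdot4^{\ell-1}$, with $x=a+5b/2$ odd. This is $1$ modulo $8$, so it equals $1$. Thus $5\cdot4^{\ell-2}$ is the product of the consecutive integers $(|x|\pm1)/2$, which forces $\ell=3$ and $x=\pm9$. We get $t=-11/8$ or $-29/8$, and $j=\kappa^3$ with
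\[
32\kappa=-29\cdot199\cdot321\qquad\text{or}\qquad32\kappa=11\cdot521\cdot321.
\]
Since $j$ is a non-zero cube, so is $\Delta$, and the mod $3$ image has order prime to $3$ \cite[\S5.3]{serre72}. A stable line in $E[3]$ therefore has a stable complement, so $E$ has a split pair of level $3$ in any case. By \eqref{eq:three}, $(32\kappa+192)^2+110592$ is a square. This is impossible, because $|32\kappa+192|>10^6$.

\emph{Case $p=5$, $\ell=2$.} The curve classifying a split pair of level $5$ together with a subgroup of order $2$ is $X_0(50)/w_{25}$. It has genus one, as $X_0(50)$ has genus two and $w_{25}$ has two fixed points. So it is an elliptic curve of conductor $50$, and it has at most five rational points \cite{cremona}. Two of these are cusps. The curve $y^2=x^3-x$, with the kernels of $2\pm i$ and the subgroup $\langle(0,0)\rangle$ or $\langle(1,0)\rangle$, gives two more. Its quotient by $\langle(1,0)\rangle$, which has $j=66^3$, gives a fifth. None of them corresponds to a curve without CM.

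\emph{Case $p=3$, $\ell\in\{5,7,13\}$.} We may assume that $j=\Phi_\ell(h)/h$ has denominator $8$. Since $\Phi_\ell$ is monic of degree $\ell+1$ with constant term $\ell^{12/(\ell-1)}$, we get $h=\pm8\ell^k$ with $0\leq k\leq12/(\ell-1)$. Recall that $j$ is a cube. For $\ell=7$, this means by \eqref{eq:haupt} that $8(h+13+49/h)$ is a cube, but its values are $217,-9,559,-351,3241,-3033$. For $\ell=13$, the values of $8(h+5+13/h)$ are $117,-37,873,-793$, and again none is a cube.

For $\ell=5$ the number $h$ is a cube. So $h=8,-8,1000,-1000$, and $2\kappa=149$, $11$, $202001$, $-198001$. Only $2\kappa=11$ satisfies \eqref{eq:three}. The isogenous curve has parameter $125/h=-125/8$ and $j=-1189^3/2^{15}$. Finally, the quotient of $E$ by any stable cyclic subgroup of order prime to $3$ satisfies the same hypotheses, so it has one of these two $j$-invariants. As $E$ has no CM, distinct cyclic subgroups give distinct $j$-invariants. So there are only two such subgroups, one of which is zero.
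\end{proof}

\begin{proposition}\label{prop:even}
Let $E/\Q$ have no CM.
\begin{enumerate}
\item[(a)] If $E$ has a split pair of level $3$, then $E[2]\not\subseteq E(\Q)$.
\item[(b)] If $E$ has a split pair of level $4$, then it has no $3$-isogeny, no $5$-isogeny, and no split pair of level $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Otherwise $\Delta$ is a square, and hence so is $j-1728=\kappa^3-1728$. The curve $y^2=x^3-1728$ is 36a3, whose only affine rational point is $(12,0)$. So $j=1728$, a contradiction.

(b) The point of order $2$ lying in neither member of the pair is rational. So we can write $E:y^2=x(x^2+ax+b)=x(x-e_1)(x-e_2)$, where $(e_1,0)$ and $(e_2,0)$ lie in the two members. Let $x_1$ and $x_2$ be the $x$-coordinates of their generators. The duplication formula gives $(x_1-e_1)^2=e_1(e_1-e_2)$ and $(x_2-e_2)^2=e_2(e_2-e_1)$. The product $(x_1-e_1)(x_2-e_2)$ is rational, and its square is $-b(a^2-4b)$. The coordinate of $(E,\langle(0,0)\rangle)$ on $X_0(2)$ is $h=16(a^2-4b)/b$. Therefore $-h$ is a non-zero square.

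In suitable coordinates $x$, the maps from $X_0(6)$ and $X_0(10)$ to $X_0(2)$ are
\[
-h=\frac{x(x-8)^3}{x-9}\qquad\text{and}\qquad-h=\frac{x(x-4)^5}{x-5}
\]
(take $x=-t_6$ and $x=-t_{10}$ in \cite{maier}). A $3$-isogeny thus gives a rational point with $y\neq0$ on $y^2=x(x-8)(x-9)$. This is the curve 48a3, which has eight rational points. So $x=6$ or $12$, and $j=0$ or $54000$, which are CM values. A $5$-isogeny gives a rational point with $y\neq0$ on $y^2=x(x-4)(x-5)$. This is 80a1, whose four rational points are killed by $2$.

Suppose finally that \eqref{eq:three} holds. Then $h$ is a cube, say $h=z^3$, and $\kappa=(z^3+16)/z$. We have
\[
(\kappa+6)^2+108=(z^2-4z+16)(z^2+2z+4)^2/z^2.
\]
With $x=-z/4$, both $x$ and $x^2+x+1$ are therefore non-zero squares. But $y^2=x^3+x^2+x$ is the curve 48a4, whose only affine rational point is $(0,0)$.
\end{proof}

The next proposition and Proposition \ref{prop:cm} prove the first assertion of Theorem \ref{thm:main}.

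\begin{proposition}
If $E/K$ has no CM and $j(E)\in\Q$, then $T_K$ appears in Table \ref{table:list}.
\end{proposition}

\begin{proof}
A quadratic twist does not change $T_K$, so we may assume that $E$ is defined over $\Q$.

Suppose first that no swapped prime divides $\#O$. By Lemmas \ref{lem:odd} and \ref{lem:descent}, $O$ is the odd part of $A_\Q^++A_\Q^-$, and a curve isogenous to $E$ has an isogeny of degree $\#O$. By Theorem \ref{thm:isog}, $\#O$ lies in $\{1,3,5,7,9,13,25\}$ or in $\{11,15,17,21,37\}$. In the second case $O$ is cyclic and $G_\Q$-stable. Then $\Delta<0$ and $E$ has no $2$-isogeny, so $S=0$ and we are done.

Suppose next that a swapped prime $p$ divides $\#O$. By Theorem \ref{thm:split}, $p\in\{3,5,7\}$ and $B^\pm=E^\pm[p]$. These two groups have the same stabilizer, so the $p$-part of $O$ is $E[p]$. Any other prime dividing $\#O$ gives an isogeny or a split pair. By Proposition \ref{prop:odd}, either $O=E[p]$, or $O\cong C_3\times C_{15}$. In the latter case $\Delta<0$ and $E$ has no $2$-isogeny, so again $S=0$.

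We may now assume that $O$ lies in one of the first five rows of Table \ref{table:list} and that $S\neq0$. Let $r\leq s$ be as in Proposition \ref{prop:Sbound}. If $E$ has no rational point of order $2$, then $E_0=E$ and $r=s=0$, since either case of Lemma \ref{lem:descent} would otherwise produce such a point. By Proposition \ref{prop:Sbound}, $S$ is then $C_2^2$ or $C_4^2$, as required.

So let $E$ have a rational point of order $2$. Theorem \ref{thm:isog} and Proposition \ref{prop:odd} give $\#O\in\{1,3,5,9\}$, and a swapped prime can divide $\#O$ only when $O=E[3]$. We claim that
\[
r+s\leq4,\qquad r+s\leq2\ \text{ if }O\neq0,\qquad s\leq1\ \text{ if }\#O>3.
\]
If $2$ is swapped for $E_0$, then $r=s\leq2$ by Theorem \ref{thm:split}, and $r=s=1$ when $O\neq0$ by Proposition \ref{prop:even}(b). Suppose that $2$ is not swapped. If no swapped prime divides $\#O$, Lemma \ref{lem:odd} gives a rational cyclic isogeny of degree $2^{r+s}\#O$, and the claim follows from Theorem \ref{thm:isog}. If $3$ is swapped, then $r+s\leq1$. Otherwise the cyclic isogeny $E_0/B^+\to E_0/B^-$ of degree $2^{r+s}$ would pass through a curve with full rational $2$-torsion, contrary to Proposition \ref{prop:even}(a).

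This proves the claim. By Proposition \ref{prop:Sbound} and \eqref{eq:noncyclic}, $S$ is as in the first three rows of Table \ref{table:list}.
\end{proof}

\section{Other Fields}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{thm:cmfield}]
(a) Since $T_\Q\subseteq T_K$, it is enough to compare orders. Every non-trivial quadratic character of $G_\Q$ remains non-trivial on $G_K$. So at an odd swapped prime, $G_K$ still exchanges $B^+$ and $B^-$. Lemmas \ref{lem:odd} and \ref{lem:descent} then show that the odd parts agree. The maximal subgroups of any subgroup of $\GL_2(\F_2)$ have index $2$ or $3$, so $G_K$ and $G_\Q$ have the same images on $E[2]$ and on $E_0[2]$. This settles the $2$-part if $E_0$ is undefined or $w=0$ over $\Q$. If $w\geq1$, the characters $\beta$ and $\gamma$ from the proof of Proposition \ref{prop:two} remain non-trivial on $G_K$, and they remain distinct if they were distinct. So the same entry of Table \ref{table:two} applies over $K$ and over $\Q$.

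(b) The group $G_{F(i)}$ is topologically generated by the products of two conjugates of $\tau$. Hence $E(\Q^{cm})_{\tors}$ is the common kernel of the operators $[\tau,g]$ with $g\in G_\Q$. By \eqref{eq:bracket}, which is valid at every prime, its odd part is that of $T_\Q$.

Let $\Delta<0$. If $E$ has no rational point of order $2$, some product of two conjugates of $\tau$ has order $3$ on $E[2]$, and the $2$-part is zero. Otherwise the $2$-part is the group $U$ in the proof of Proposition \ref{prop:two}, and we saw that $U=S$. So $E(\Q^{cm})_{\tors}=T_\Q$.

Let $\Delta>0$, and put $k=\#A_\Q^+$ and $l=\#A_\Q^-$. Then \eqref{eq:bracket} gives
\begin{equation}\label{eq:cmfield}
E(\Q^{cm})_{\tors}=E^+[2k]\oplus E^-[2l].
\end{equation}
The $kl$-isogeny of Lemma \ref{lem:odd} joins two curves with rectangular lattices, hence with $j\geq1728$. So $kl\in\NN$ by Theorem \ref{thm:isog}, and this gives the stated groups. We show in Section \ref{sec:examples} that every pair $(k,l)$ with $kl\in\NN$ occurs.
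\end{proof}

Let $\omega(n)$ be the number of prime factors of $n$. The next lemma combines uniform $p$-adic open image results with ramification at supersingular primes, in the spirit of \cite{lozano,clarkpollack,bourdongenao}.

\begin{lemma}\label{lem:orbit}
There is an absolute constant $c>0$ with the following property. Let $E/\Q$ be an elliptic curve, and let $C$ be a cyclic subgroup of order $n$, each of whose primary parts lies in $E^+$ or in $E^-$. Then the $G_\Q$-orbit of $C$ has at least $cn/6^{\omega(n)}$ elements.
\end{lemma}

\begin{proof}
Suppose that $E$ has CM by $\OO=\Z[\theta]$, of discriminant $D$. If $\alpha=x+y\theta\in\widehat\OO^\times$ stabilizes $C$, then $\bar\alpha=\tau\alpha\tau$ acts on $C$ as $\alpha$ does. So $y\sqrt D$ kills $C$, and $n'=n/\gcd(n,D)$ divides $y$. The stabilizer of $C$ in $\widehat\OO^\times$ thus has index at least $[(\OO/n'\OO)^\times:(\Z/n'\Z)^\times]\geq\varphi(n')$. We conclude by \eqref{eq:cm}.

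Suppose that $E$ has no CM. For each fixed $p$, the index of the $p$-adic image in $\GL_2(\Z_p)$ is bounded independently of $E$ \cite[Theorem 1.2]{arai}. A closed subgroup of a product of pro-$p$ groups, for distinct $p$, is the product of its projections. So the image of $G_\Q$ in $\prod_{p\leq37}\GL_2(\Z_p)$ also has bounded index. It now suffices to find, for each $p>37$, a subgroup of $G_\Q$ that fixes all torsion of order prime to $p$, and whose orbits on cyclic subgroups of order $p^k$ have size at least $p^k/6$.

If the mod $p$ representation is surjective, take the kernel of the action on the torsion of order prime to $p$. The group $\operatorname{PSL}_2(\F_p)$ is not a subquotient of $\GL_2(\Z_\ell)$ for $\ell\neq p$. So the image of this kernel contains $\SL_2(\F_p)$, and hence $\SL_2(\Z_p)$ \cite[IV.3.4]{serre68}, which acts transitively.

Otherwise the mod $p$ image lies in the normalizer of a non-split Cartan subgroup, by theorems of Mazur, Serre and Bilu--Parent--Rebolledo (see \cite[\S1.7]{zywina}). Let $L/\Q_p^{nr}$ be an extension of degree at most $6$ over which $E$ is semistable. Ordinary or multiplicative reduction would give an element of $G_L$ with eigenvalues $1$ and $x\neq\pm1$ on $E[p]$, and the normalizer contains no such element. So the reduction is good and supersingular, and $G_L$ fixes the torsion of order prime to $p$.

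Normalize $v(p)=1$, and let $\mu$ be the valuation of the coefficient of $X^p$ in the series $[p](X)$ of the formal group. If $\mu<1$, then $\mu\leq5/6$, and the Newton polygon gives $p$-torsion points of valuation $\mu/(p^2-p)$ \cite[\S\S1.10--1.11]{serre72}. This is impossible, because the mod $p$ image has order prime to $p$. So $\mu\geq1$, and the Newton polygons show inductively that the points of order $p^k$ have valuation $1/(p^{2k}-p^{2k-2})$. Their $G_L$-orbits have size at least $(p^{2k}-p^{2k-2})/6$. Dividing by $\varphi(p^k)$, we see that $G_L$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Embed $K$ in $\R$, and suppose that $T_K$ has a point of order $m$. By Lemma \ref{lem:odd} there is a $G_K$-stable subgroup $C$ as in Lemma \ref{lem:orbit}, of order $n\geq m/2$. Let $K_0\subseteq K$ be its field of definition. The real embeddings of $K_0$ correspond to the conjugates of $C$ that are stable under $\tau$. There are two $\tau$-stable cyclic subgroups of order $p^k$ for odd $p$, and at most four for $p=2$. Every real embedding of $K$ extends one of $K_0$. Hence
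\[
\frac{r_1}{d}\leq\frac{2^{\omega(n)+1}}{[K_0:\Q]}\leq\frac{2\cdot12^{\omega(n)}}{cn}.
\]
Since $12^{\omega(n)}\ll_\varepsilon n^\varepsilon$, the bound on the exponent follows. The order is at most the square of the exponent.

For the last assertion, let $E/\Q$ have CM by $\Z[\sqrt{-2}]$, let $m$ be odd and squarefree, and let $K$ be the field of definition of $E^+[m]$. Then $E^-[m]=\sqrt{-2}\,E^+[m]$ is also $G_K$-stable, so $E[m]\subseteq T_K$. We have $d\leq\prod_{p\mid m}(p+1)$. By \eqref{eq:cm}, all $2^{\omega(m)}$ subgroups $\bigoplus_{p\mid m}E^{\pm}[p]$ are conjugate to $E^+[m]$, so $r_1=2^{\omega(m)}$. Thus $m\geq(3/2)^{\omega(m)}d/r_1$, and $\omega(m)$ can be arbitrarily large.
\end{proof}

\section{Examples}\label{sec:examples}

It remains to realize the $75$ groups. The $20$ groups of odd order in Theorem \ref{thm:chou} occur with $K=\Q$. We obtain $50$ more from modular curves of genus zero, and the last $5$ from individual curves.

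Let $R$ be divisible by every positive integer up to $1000$, so that $T_K\subseteq E[R]$ for all $E/\Q$ and all totally real $K$. For $E/\Q$ with $\Delta>0$, let $\rho:G_\Q\to\GL_2(\Z/R\Z)$ describe the action on the basis $1/R$, $iy/R$ of $E[R]$.

\begin{lemma}\label{lem:hilbert}
Let $\Gamma\subseteq\GL_2(\Z/R\Z)$ be a subgroup containing the diagonal matrices, and suppose that the modular curve $X_\Gamma$ has genus zero. Then there is a curve $E/\Q$ with $\Delta>0$ and $\pm\rho(G_\Q)=\Gamma$.
\end{lemma}

\begin{proof}
The Tate curve with the subgroups $\mu_R$ and $\langle q^{1/R}\rangle$ gives a rational cusp, so $X_\Gamma\cong\mathbb P^1_\Q$. As $\diag(1,-1)\in\Gamma$, the curves $\CC/(\Z+\Z iy)$ with the basis above give real points of $X_\Gamma$. For $y>1$ these fill an interval. Hilbert subsets of $\Q$ are dense in $\R$, so this interval contains a rational point at which the Galois cover $X(R)\to X_\Gamma$ specializes with full group $\Gamma/\{\pm1\}$. Take $E/\Q$ with the corresponding $j$-invariant, twisted by $-1$ if necessary to have the given real structure.
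\end{proof}

Let $\Gamma(k,l)$ be the group of matrices $\mat abcd\in\GL_2(\Z/R\Z)$ with $k\mid c$ and $l\mid b$. Its modular curve is isomorphic to $X_0(kl)$. Suppose that $\Gamma$ and $E$ are as in Lemma \ref{lem:hilbert}, and that $H=\Gamma(k,l)$ is a subgroup of $\Gamma$ containing all $\Gamma$-conjugates of $\diag(1,-1)$. This last condition is read off from \eqref{eq:conj}. Then the fixed field $K$ of $\rho^{-1}(H)$ is a totally real number field, and $\pm\rho(G_K)=H$. The matrices $\mat10k1$ and $\mat1l01$ show that $A_K^+=E^+[k]$, that $A_K^-=E^-[l]$, and that $E$ is not linked. So Lemma \ref{lem:odd} and Proposition \ref{prop:two} determine $T_K$. We apply this three times.

\begin{enumerate}
\item Let $\Gamma=\Gamma(k,l)$ with $kl\in\NN$. The choice $H=\Gamma(2k,2l)$ gives $C_{4k}\times C_{4l}$. For odd $l$, the choice $H=\Gamma(2k,l)$ gives $C_{2k}\times C_{2l}$. This yields $41$ groups:
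\begin{gather*}
C_2\times C_{2n}\ \text{ and }\ C_4\times C_{4n}\ \ (n\in\NN),\qquad C_8\times C_{8n}\ \ (n\leq4),\\
C_6^2,\quad C_6\times C_{12},\quad C_{10}^2,\quad C_{12}^2,\quad C_{12}\times C_{24},\quad C_{16}^2,\quad C_{20}^2.
\end{gather*}
The same curves have $\#A_\Q^+=k$ and $\#A_\Q^-=l$. By \eqref{eq:cmfield}, this completes the proof of Theorem \ref{thm:cmfield}(b).

\item Let $(k,l)$ be $(5,1)$, $(9,1)$ or $(3,3)$, and let $\Gamma$ consist of the elements of $\Gamma(k,l)$ that are diagonal or antidiagonal modulo $2$. Then $X_\Gamma\cong X_0(2kl)$ has genus zero. The choice $H=\Gamma(4k,4l)$ gives $C_8\times C_{40}$, $C_8\times C_{72}$ and $C_{24}^2$. Next take $H=\Gamma(4k,2l)$, and let $E'$ be the quotient of $E$ by its rational point $(1+iy)/2$ of order $2$. Then $E'$ has negative discriminant, $E'_0=E$, and $(u,w)=(1,2)$. So $E'$ gives $C_2\times C_{40}$, $C_2\times C_{72}$ and $C_6\times C_{24}$.

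\item Let $\Gamma$ consist of the matrices that are diagonal or antidiagonal modulo $7$, so that $X_\Gamma=X_{\mathrm{split}}(7)$. The choices $H=\Gamma(7,7)$, $\Gamma(14,7)$ and $\Gamma(14,14)$ give $C_7^2$, $C_{14}^2$ and $C_{28}^2$.
\end{enumerate}

The remaining five groups are listed in Table \ref{table:examples}.

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|}\hline
$T_F$ & $E/\Q$ & full torsion & isogeny degree\\ \hline
$C_3\times C_{15}$ & $j=11^3/2^3$ & $E[3]$ & $5$\\ \hline
$C_3\times C_{33}$ & $j=-32^3$ & $E[3]$ & $11$\\ \hline
$C_5\times C_{15}$ & $y^2=x^3+80$ & $E[5]$ & $3$\\ \hline
$C_7\times C_{21}$ & $y^2=x^3+784$ & $E[7]$ & $3$\\ \hline
$C_8\times C_{56}$ & $j=255^3$ & $E[8]$ & $7$\\ \hline
\end{tabular}
\medskip
\caption{The five remaining groups}\label{table:examples}
\end{table}

In the first four rows, the projective image of $G_\Q$ on the indicated group $E[p]$ has order dividing $4$. For $p=3$ this follows from \eqref{eq:three}, and for $p=5,7$ from \cite[Proposition 1.16]{zywina}. The conjugates of $\tau$ therefore act on $E[p]$ as scalar multiples of one another. They commute, so $E[p]\subseteq T_F$. In the last row, $E=E'_0$ for a curve $E'$ with $j=-15^3$, which has negative discriminant. So $E^\pm[4]\subseteq A_F^\pm$ by Lemma \ref{lem:descent}, and $E[8]\subseteq T_F$ by Proposition \ref{prop:two}.

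In each row $T_F$ also contains the kernel of the indicated isogeny, so it contains the stated group. That group is maximal in the list of Theorem \ref{thm:main}, so it equals $T_F$. Finally, $T_K=T_F$ for the totally real number field $K=F\cap\Q(T_F)$. This completes the proof of Theorem \ref{thm:main}.

\end{document}
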